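\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\vep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{Zero one laws for graphs with monotone edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

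\begin{document}

\begin{abstract}
Join $i,j\in[n]$ independently with probability $p_{|i-j|}$, where
$1>p_1\ge p_2\ge\cdots$ and $D_n=p_1+\dots+p_n$ is not $n^{o(1)}$. We show that
the first order 0--1 law holds if and only if $p_n=n^{-\alpha+o(1)}$ for some
$\alpha$ and, in case $\alpha=a/b>0$ is a reduced fraction,
$D_n^ap_n^{b-a}/\log n\to\infty$. Otherwise even convergence fails. The same
condition characterizes convergence in the presence of the successor relation.
\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $\bar p=\langle p_i:i\ge1\rangle$ of probabilities, let
$\cM^0_n$ be the graph on $[n]=\{1,\dots,n\}$ in which each pair $\{i,j\}$ is an
edge with probability $p_{|i-j|}$, independently. Let $\cM^1_n$ be its expansion
by the successor relation $S$. The \emph{convergence law} says that the
probability of each first order sentence has a limit, and the \emph{0--1 law}
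says that this limit is always $0$ or $1$.

{\L}uczak and Shelah \cite{LuSh} proved the 0--1 law for $\cM^0_n$ when
$\prod_{i\le n}(1-p_i)=n^{-o(1)}$. For degrees of polynomial size, Shelah
\cite{Sh467,Sh517} treated $p_i=i^{-\alpha}$ with $\alpha\in(0,1)$ irrational.
He proved the 0--1 law for $\cM^0_n$ (with $p_1$ lowered to $p_2$) and the
convergence law for $\cM^1_n$. This parallels the theorem of Shelah and Spencer
\cite{ShSp} on $G(n,n^{-\alpha})$. The behaviour of $G(n,p)$ near a rational
exponent was studied by {\L}uczak and Spencer \cite{LuSp}.

The introduction of \cite{Sh467} asks which monotone sequences give the 0--1
law, and predicts further examples with exponent near a rational. A solution is
announced there for a paper in preparation (number 581), of which we know no
available version. We answer the question for all non-increasing sequences whose
expected degrees are not subpolynomial. Put $D_n=p_1+\dots+p_n$ and consider the
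condition
\begin{enumerate}
\item[$(*)$] $p_n=n^{-\alpha+o(1)}$ for some $\alpha\in[0,1)$, and if
$\alpha=a/b$ with $a,b$ coprime positive integers, then
$$\Lambda_n:=D_n^{\,a}\,p_n^{\,b-a}\quad\text{satisfies}\quad
\Lambda_n/\log n\to\infty .$$
\end{enumerate}
Say that a sentence about graphs \emph{oscillates} if its probability in
$\cM^0_n$ has lower limit $0$ and upper limit $1$.

\begin{theorem}\label{main}
Let $\bar p$ be non-increasing, with $\limsup_n\log D_n/\log n>0$, and let
$r=|\{i:p_i=1\}|$ be finite.
\begin{enumerate}
\item $\cM^0_n$ satisfies the 0--1 law if and only if $(*)$ holds and
$r\alpha\le1$. The almost sure theory then depends only on $\alpha$.
\item If $(*)$ holds, then $\cM^1_n$, hence also $\cM^0_n$, satisfies the
convergence law.
\item If $(*)$ fails, then some sentence about graphs oscillates.
\end{enumerate}
\end{theorem}

The requirement $r\alpha\le1$ is automatic when $p_2<1$. As an example, if
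$p_2<1$ and $p_n\sim c\,n^{-a/b}(\log n)^t$, the 0--1 law holds exactly when
$t>1/b$. For $t=1/b$ convergence fails whatever $c$ is. Non-decreasing sequences
are handled by applying the theorem to $1-p_i$. The range $D_n=n^{o(1)}$, which
contains the case of \cite{LuSh} quoted above, is not treated here.

\noindent\emph{Note:} in $(*)$ one cannot replace $D_n$ by $np_n$. Let
$q_n=n^{-1/2}\log^2n$, let $m_j$ increase fast enough, and put
$p_n=\min\{q_n,q_{m_j}(\log m_j)^{-5/2}\}$ for $m_j<n\le m_{j+1}$, with a
constant initial segment below $1$. Then $\liminf np_n^2=0$, but
$D_np_n\ge c\log^{3/2}n$, so the 0--1 law holds.

The paper is arranged as follows. In \S2 we eliminate quantifiers down to a
closure. The plan is Shelah's: the unbounded closure and the use of the addition
theorem come from \cite{Sh467}, and weights of partitions and a finiteness
property like Claim \ref{finite} come from \cite{Sh517}. We give full proofs, in
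a form which allows weight zero. In \S3 we verify the extension axioms, although
an extension may now have only slightly more than $\log n$ copies.

Sections 4 and 5 prove part (3). As in \cite{ShSp}, we define a large number in
the graph and speak of its $\log^*$. Short intervals already carry initial
segments of arithmetic; the difficulty, pointed out in \cite{Sh467}, is to
single out a longest one. We compare two of them through copies of a tree with
$a$ free vertices and $b$ edges. When $\Lambda_n$ is close to $\log n$ these
copies are too frequent. We then use the vertices which \emph{lack} a copy, and
adjust their number by varying $n$. In \S6 we deal with $r\alpha>1$ and with the
successor.

\begin{notation}
The sequence $\bar p$ is as in Theorem \ref{main}, so all $p_i>0$. We put
$p_0=1$. Distances and diameters are measured on the line, and the \emph{length}
of a pair $\{u,v\}$ is $|u-v|$. For a set $E$ of pairs,
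$p(E)=\prod_{\{u,v\}\in E}p_{|u-v|}$. A set of vertices is identified with the
subgraph it induces. ``A.s.'' means with probability tending to $1$. The letter
$c$ denotes positive constants, and $n$ is large whenever needed.
\end{notation}

Besides the $\Delta$-system lemma and the Chernoff--Hoeffding bounds we use the
following. The first three items concern independent trials.

\begin{fact}\label{tools}
\begin{enumerate}
\item (Harris; see \cite{JLR}.) Decreasing events are positively correlated.
\item (Janson; see \cite{JLR}.) Let each $A_i$ say that all trials in some set
succeed. Let $\mu=\sum\Prob(A_i)$, and let $\Delta$ be the sum of
$\Prob(A_i\cap A_j)$ over the ordered pairs $i\ne j$ sharing a trial. Then no
$A_i$ occurs with probability at most
$e^{-\mu^2/(\mu+\Delta)}\le e^{-\mu+\Delta}$.
\item (Finner \cite{Fi}.) If each trial affects at most $d$ of the events $A_i$,
then $\Prob(\bigcap A_i)\le\prod\Prob(A_i)^{1/d}$.
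\item (Tutte, Nash-Williams; see \cite{Di}.) A multigraph has $s$ edge-disjoint
spanning trees if every partition into $j+1$ parts has at least $sj$ crossing
edges. It splits into $s$ forests if every $j+1$ vertices span at most $sj$
edges.
\end{enumerate}
\end{fact}

\section{Closure and elimination of quantifiers}

\begin{context}
Fix $\alpha\in(0,1)$, rational or not, and $\gamma=1/\alpha$. This section uses
no probability, and graphs may be infinite.
\end{context}

\begin{definition}
Let $C$ be a finite set of vertices disjoint from $A$. A \emph{family} in $C$ is
a set $\cP$ of pairwise disjoint nonempty subsets of $C$. An edge \emph{leaves}
a set if exactly one of its ends is in the set.
\begin{enumerate}
\item $\w_{A,C}(\cP)=|\cP|-\alpha e$, where $e$ is the number of edges inside
$A\cup C$ that leave some member of $\cP$. We write $\w_A(\cP)$ if
$C=\bigcup\cP$.
\item $C$ is \emph{rigid} over $A$ if $\w_{A,C}(\cP)<0$ for every nonempty
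family $\cP$.
\item A partition $\cP$ of $C$ is \emph{safe} over $A$ if $\w_A(\cS)\ge0$ for all
$\cS\subseteq\cP$.
\item $\cl^k(A)$ is the union of $A$ and all sets of size at most $k$ which are
rigid over $A$, and $\cl(A)=\bigcup_k\cl^k(A)$.
\item $C$ is \emph{$k$-generic} over $A$ if no set of size at most $k$ which is
rigid over $A\cup C$ has a neighbour in $C$.
\item $N_1\cup N_2$ is a \emph{free amalgam} over $B$ if $N_1\cap N_2=B$ and no
edge joins $N_1\setminus B$ to $N_2\setminus B$.
\end{enumerate}
\end{definition}

\begin{fact}\label{basic}
In (1)--(3) let $C$ be rigid over $A$.
\begin{enumerate}
\item If $A\subseteq A'$, then $C\setminus A'$ is rigid over $A'$.
\item If $C'$ is rigid over $A\cup C$, then $C\cup C'$ is rigid over $A$.
\item Each component of $C$ has a neighbour in $A$. A union of components is
rigid over the set of its neighbours in $A$.
\item No nonempty set is rigid over $\cl(A)$. If $y\in\cl^j(A)$, then
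$\cl^k(A\cup\{y\})\subseteq\cl^{j+k}(A)$.
\item If $X$ has a safe partition over $B$, no nonempty subset of $X$ is rigid
over $B$. If $X$ is also $k$-generic over $B$, then $\cl^k(B\cup X)$ is the free
amalgam of $\cl^k(B)$ and $B\cup X$ over $B$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) and (3) are immediate. For (2), the weight of a family in $C\cup C'$ is at
most the weight of its trace on $C$, over $A$, plus the weight of its members
contained in $C'$, over $A\cup C$. Part (4) follows from (1) and (2), since
rigidity is witnessed by finitely many edges.

For (5), the trace of a safe partition on a subset has nonnegative weight, which
gives the first assertion. By genericity and (3), a rigid set over $B\cup X$ of
size at most $k$ is rigid over $B$. If $C$ is rigid over $B$ and $|C|\le k$, then
$C\setminus X$ has no neighbour in $X$, by (1) and genericity. So $C\cap X$ is
rigid over $B$, hence empty.
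\end{proof}

\begin{claim}\label{finite}
Let $A$ be finite, $H=\cl(A)$, $y\notin H$ and $X=\cl^k(H\cup\{y\})\setminus H$.
There are finite sets $B,Y$ with $A\subseteq B\subseteq H$ and
$y\in Y\subseteq X$, and a partition of $X$ into finitely many classes definable
with parameters, such that:
\begin{enumerate}
\item[(a)] $\cl^k(B\cup\{y\})$ is the free amalgam of $\cl^k(B)$ and $B\cup X$
over $B$;
\item[(b)] every class meets $Y$, every edge of $B\cup X$ leaving a class lies
inside $B\cup Y$, and the trace of the partition on $Y$ is safe over $B$.
\end{enumerate}
\end{claim}

\begin{proof}
By \ref{basic}(4), a vertex outside $H$ has at most $\gamma$ neighbours in $H$.
For finite $Y\subseteq X$, choose a family $\cP_Y$ which maximizes $\w_{H,Y}$
and, subject to this, has the most members. Its weight $d(Y)$ is nonnegative. If
$\cP$ is a family in $Y$ and $\cQ$ is a family in $Y_0=Y\setminus\bigcup\cP$,
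then
$$\w_{H,Y}(\cP\cup\cQ)=\w_{H,Y}(\cP)+\w_{H,Y_0}(\cQ).$$
No nonempty $Y_0$ is rigid over $H$, so $\cP_Y$ covers $Y$. Taking
$\cP=\cP_Y\setminus\cQ$ shows that $\cP_Y$ is safe over $H$.

Call $Y$ \emph{admissible} if it is the union of $\{y\}$ and finitely many sets
of size at most $k$ rigid over $H\cup\{y\}$. Let $Y'$ arise from an admissible
$Y$ by adding one more such set, and let $\cP'$ be a partition of $Y'$ with trace
$\cP$ on $Y$. Then
$$\w_H(\cP')=\w_H(\cP)+t-\alpha f,$$
where $t\le k$ is the number of classes missing $Y$, and $f$ is the number of
edges of $H\cup Y'$ which leave a class and meet $Y'\setminus Y$. Since
$Y'\setminus Y$ is rigid over $H\cup Y$, either $t=f=0$ or $t-\alpha f<0$. In the
second case $t-\alpha f\le-\vep$, with $\vep>0$ depending only on $k,\alpha$.

Choose an admissible $Y$ with $d(Y)<\inf d+\vep$, the infimum being over the
admissible sets. Let $Y'\supseteq Y$ be admissible. Adding the rigid sets one at
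a time and taking traces of $\cP_{Y'}$, we see that $t=f=0$ at every step, as
otherwise $d(Y')\le d(Y)-\vep$. So all classes of $\cP_{Y'}$ meet $Y$, and all
edges of $H\cup Y'$ leaving them lie inside $H\cup Y$. In particular no edge
joins $X\setminus Y$ to $H$. Let $B$ consist of $A$ and the neighbours of $Y$ in
$H$.

A set of size at most $k$ which is rigid over $H\cup\{y\}$ is now rigid over
$B\cup\{y\}$. Conversely, let $C$ be rigid over $B\cup\{y\}$, with $|C|\le k$.
Then $C\setminus H\subseteq X$, and $C\cap H$ has no neighbour in $X$, so it is
rigid over $B$. This proves (a), and shows that $X$ is definable.

Some partition of $Y$ is the trace of $\cP_{Y'}$ for cofinally many admissible
$Y'$. By \ref{basic}(1),(3), each $x\in X\setminus Y$ is joined to $Y$ by a path
in $X$ with at most $k$ edges, only the last vertex of which is in $Y$. Put $x$
in the class of that vertex. This agrees with $\cP_{Y'}$ for all large $Y'$ in
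the cofinal collection. So it does not depend on the path, and (b) holds.
\end{proof}

\begin{definition}
\begin{enumerate}
\item $T_\alpha$ has the following \emph{extension axiom} for each $k$ and each
finite graph $B\cup X$ in which $X$ has a safe partition over $B$: every
injection $f$ of $B$ extends to an injection $g$ of $B\cup X$ which preserves the
edges and non-edges meeting $X$, with $g(X)$ $k$-generic over $f(B)$. In addition
$T_\alpha$ contains all sentences true in every finite graph.
\item A \emph{local formula of level $k$} is a formula $\psi(\bar x)$ with its
quantifiers restricted to the definable set $\cl^k(\bar x)$.
\end{enumerate}
\end{definition}

A local formula of level $k$ has the same truth value in every induced subgraph
containing $\cl^k(\bar x)$. Hence its level can be raised, and local formulas are
closed under Boolean combinations.

\begin{mainlemma}\label{qe}
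Tuples in models of $T_\alpha$ which satisfy the same local formulas satisfy the
same formulas. In particular, as $\cl(\emptyset)=\emptyset$, all models of
$T_\alpha$ are elementarily equivalent.
\end{mainlemma}

\begin{proof}
We may take the models $M,M'$ to be $\aleph_0$-saturated. Write
$\bar c\sim\bar c'$ if the two tuples satisfy the same local formulas. We show
that $\sim$ has the back and forth property. Let $y\in M$. By saturation it
suffices, given a local $\chi$ of level $k$ with $M\models\chi(\bar c,y)$, to
find $y'$ with $M'\models\chi(\bar c',y')$.

\emph{Case 1: $y\in\cl^j(\bar c)$ for some $j$.} By \ref{basic}(4), the formula
$(\exists y\in\cl^j(\bar x))\chi$ is equivalent to a local one of level $j+k$.

\emph{Case 2: $y\notin\cl(\bar c)$.} Take $B,X,Y$ from \ref{finite}, with $A$ the
range of $\bar c$. By Case 1, used repeatedly, extend the tuples to
$\bar d\sim\bar d'$, where $\bar d$ lists $B$ and $\bar d'$ lists some $B'$. Let
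$q\ge2$ bound the quantifier depth of $\chi$.

Expand $B\cup X$ by names for the elements of $B\cup Y$ and by predicates for the
classes. This structure is definable with parameters in $M$, and $M$ satisfies
the theory of finite graphs. So some finite structure $B\cup X^\circ$ satisfies
the same sentences of depth $q$. By \ref{finite}(b), the predicates form a safe
partition of $X^\circ$ over $B$. An extension axiom gives a $k$-generic copy $X'$
of $X^\circ$ over $B'$. Let $y'\in X'$ correspond to $y$.

Now $\cl^k(B)\cup X$ and $\cl^k(B')\cup X'$ are free amalgams, by \ref{finite}(a)
and \ref{basic}(5). Their corresponding sides, with $\bar d,y$ and $\bar d',y'$
named, agree up to depth $q$. Playing the two Ehrenfeucht games side by side, we
see that the amalgams agree up to depth $q$. They contain $\cl^k(\bar cy)$ and
$\cl^k(\bar c'y')$ respectively, so $M'\models\chi(\bar c',y')$.
\end{proof}

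\section{The extension axioms}

\begin{context}
Here $p_n=n^{-\alpha+o(1)}$ with $0<\alpha<1$, so $D_n=n^{1-\alpha+o(1)}$. Fix
$k$. A \emph{pattern} over a finite $A\subseteq\bbz$ is a pair $(C,E)$ such that
$C\subseteq\bbz\setminus A$, $1\le|C|\le k$, $E$ is a set of pairs in $A\cup C$
meeting $C$, and the edge set $E$ makes $C$ rigid over $A$. It is \emph{present}
if all pairs of $E$ are edges.
\end{context}

\begin{claim}\label{patterns}
There is $\delta\in(0,1)$, depending only on $\alpha,k$ and a bound for $|A|$,
such that $\sum p(E)^{1-\delta}=O(1)$, the sum being over the patterns over $A$.
Hence the patterns with a pair longer than $R$ have total probability
$O(p_R^\delta)$.
\end{claim}

\begin{proof}
Fix one of the finitely many isomorphism types, and contract $A$ to a vertex.
Every partition into $j+1\ge2$ parts has more than $\gamma j$ crossing edges. So
it has at least $(s/t)j$, for a fixed rational $s/t>\gamma$. Apply \ref{tools}(4)
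with each edge repeated $t$ times. We get spanning trees $F_1,\dots,F_s$ which
use each edge at most $t$ times, so $p(E)\le\max_ip(F_i)^{s/t}$. Choose $\delta$
with $\gamma'=(1-\delta)s/t>\gamma$. The sum of $p(F_i)^{\gamma'}$ over the
positions of $C$ is at most $(2\sum_jp_j^{\gamma'})^{|C|}<\infty$.
\end{proof}

\begin{claim}\label{block}
Assume $r\alpha\le1$. Let $I\subseteq[n]$ be an arithmetic progression of fixed
size and difference $(k+1)r+1$. With probability at least $c$, the set $I$
induces a prescribed graph and no pattern over $I$ is present.
\end{claim}

\begin{proof}
Suppose that all pairs of a pattern have length at most $r$. A component $C_0$ of
$C$ then has just one neighbour $v$ in $I$, and $C_0\cup\{v\}$ spans at most
$r|C_0|\le\gamma|C_0|$ edges. The singletons of $C_0$ contradict rigidity. So
every pattern has probability at most $p_{r+1}<1$. By \ref{patterns} and Harris's
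inequality, none is present with probability at least $c$. The pairs inside $I$
are independent of this event, and their probabilities lie in $(0,1)$.
\end{proof}

\begin{mainlemma}\label{ext}
If $(*)$ holds and $r\alpha\le1$, each extension axiom holds a.s.\ in $\cM^0_n$.
\end{mainlemma}

\begin{proof}
\emph{Stage A: reduction.} We use induction on the number $v$ of classes of the
safe partition $\cP$ of $X$. Suppose that a nonempty $\cS\subsetneq\cP$ has
$\w_B(\cS)\le\w_B(\cP)$, and take one of least weight. Then $\cS$ is safe over
$B$, and $\cP\setminus\cS$ is safe over $B\cup\bigcup\cS$. Two successive
$k$-generic extensions form a $k$-generic extension, by \ref{basic}(3). So we may
assume
\begin{equation}\label{prim}
\w_B(\cS)>\w:=\w_B(\cP)=v-\alpha e\ge0\qquad(\emptyset\ne\cS\subsetneq\cP).
\end{equation}
Here $e$ is the number of edges leaving a class; call them \emph{prescribed}. By
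\eqref{prim}, the prescribed edges connect the classes to one another. If none of
them meets $B$, replace $\cP$ by $\{X\}$, which has weight $1$. Thus when $\w=0$
we can order the classes so that each is joined to $B$ or to an earlier class.

\emph{Stage B: many copies.} Let $\eta>0$ be a sufficiently small constant,
$R=\lfloor n^{1/4}\rfloor$ and $L=\lceil n^{1-\eta}\rceil$. Then
$p_L\le n^{\eta-\alpha}$. A pair is \emph{short} if its length is at most $R$,
and \emph{long} otherwise.

Cut $[n]$ into intervals of a large constant length, and assign them cyclically
to the classes. In each interval fix a progression as in \ref{block}, identified
with its class; call it a \emph{block}. A block is \emph{good} if it induces the
right graph and no pattern over it made of short pairs is present. This has
probability at least $c$, and depends only on short pairs within distance $kR$ of
the block. Split the blocks into $O(R)$ independent groups and use Chernoff's
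bound. A.s.\ every interval of length $m=\lceil\sqrt n\,\rceil$ contains at least
$cm$ good blocks of each class. For this stage fix short edges with this
property.

Fix $f$ and identify $B$ with $f(B)$. A \emph{placement} consists of one block
for each class, at distances at least $L$ from each other and from $B$. Retain
each placement independently with probability $\rho$, where $\rho=1$ if $\w=0$
and $\rho=n^{\eta-\w}$ otherwise. A placement is \emph{realized} if it is
retained and its prescribed edges are present. Given a set $W$ of bounded size,
let $\mu$ be the expected number of realized placements which consist of good
blocks and avoid $W$. We claim that $\mu/\log n\to\infty$.

If $\w>0$, then $\mu\ge c\rho n^vp_n^e=n^{\eta-o(1)}$. If $\w=0$, then
$\alpha=a/b$ and $(v,e)=(ja,jb)$ for some $j\ge1$. Choose the blocks in the order
of Stage A, with one designated edge from each block to a vertex $u$ already
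placed. On the longer side of $u$, the $i$-th interval of length $m$ contributes
at least $cmp_{im}$ to the sum of the probabilities of this edge. The forbidden
blocks contribute $O(D_L)=o(D_n)$. So the sum is at least
$c(D_{\lfloor n/3\rfloor}-D_m)-o(D_n)$, which has order $D_n$. Each other
prescribed edge has probability at least $p_n$. Hence
$\mu\ge cD_n^vp_n^{e-v}=c\Lambda_n^j$, and $(*)$ applies.

Two placements with a common prescribed edge agree on a nonempty
$\cS\subsetneq\cP$. So by \eqref{prim},
$$\Delta\le\mu\sum_\cS n^{\w-\w_B(\cS)+e\eta}=o(\mu).$$
By Janson's inequality a suitable placement exists with probability
$1-n^{-\omega(1)}$. Sum over $f$ and $W$. For each fixed $t$, a.s.\ every $f$ has
$t$ disjoint realized placements made of good blocks.

\emph{Stage C: few spoiled copies.} We no longer condition on the short edges.
Fix $f$ and a set $Z$ of at most $k$ vertices outside $B$. A \emph{spoiled copy}
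is a realized placement $P$ disjoint from $Z$, together with one of the
following:
\begin{enumerate}
\item[(i)] a vertex of $Z$ within distance $kR$ of $P$;
\item[(ii)] a long edge, not prescribed, from $P$ to $B\cup P\cup Z$;
\item[(iii)] a present pattern $(C,E)$ over $B\cup P\cup Z$ with a long pair.
\end{enumerate}
Its support is $P$, or $P\cup C$ in case (iii). By \ref{patterns}, the expected
number of spoiled copies is
$$O\big(\rho n^vp_L^e(R/n+p_R^\delta)\big)
=O\big(n^{(e+1)\eta}(R/n+p_R^\delta)\big)\le n^{-\zeta}$$
for some $\zeta>0$, as $\eta$ is small. Copies with disjoint supports use
disjoint trials. So there are $t'$ of them with probability at most
$n^{-\zeta t'}$. For a large constant $t'$, a.s.\ this happens for no $f$ and
$Z$.

\emph{Stage D.} Take $t$ much larger than $t'$, and suppose that none of the
placements $P_1,\dots,P_t$ from Stage B satisfies the axiom. If $P_j$ has an
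unwanted edge, that edge is long; put $C_j=\emptyset$. Otherwise choose a
connected $C_j$ of size at most $k$, rigid over $B\cup P_j$, with a neighbour in
$P_j$. Some edge of $B\cup P_j\cup C_j$ meeting $C_j$ is long, for otherwise
$C_j$ would give a short pattern over a single block.

Pass to a $\Delta$-system of the sets $P_j\cup C_j$, with kernel $Z$, and discard
the boundedly many $j$ for which $P_j$ meets $Z$. At least $t'$ indices remain,
and $Z\subseteq C_j$ for them. Each gives a spoiled copy supported in
$(P_j\cup C_j)\setminus Z$. Indeed, an unwanted edge gives (ii), and a long edge
meeting $C_j\setminus Z$ gives (iii), by \ref{basic}(1). In the remaining case
$Z\neq\emptyset$. A shortest path from $P_j$ to $Z$ through $C_j$ is then either
one long edge, giving (ii), or made of short edges, giving (i). This contradicts
Stage C.
\end{proof}

\begin{conclusion}\label{law}
If $(*)$ holds with $\alpha\in[0,1)$ and $r\alpha\le1$, then $\cM^0_n$ satisfies
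the 0--1 law, with a theory depending only on $\alpha$.
\end{conclusion}

\begin{proof}
For $\alpha>0$ use \ref{qe}, \ref{ext} and compactness. Let $\alpha=0$, and
prescribe the adjacencies to $k$ given vertices. All but $O(1)$ vertices have
these adjacencies with probability at least
$\min\{p_n,1-p_{r+1}\}^k=n^{-o(1)}$, independently. So the axioms of the
countable random graph hold a.s., and they are complete \cite{Fa}.
\end{proof}

\section{Linking by trees}

We use a version of the balanced rooted trees of Bukh and Conlon \cite{BuCo}.

\begin{definition}
Let $0<a<b$ be coprime and $\gamma=b/a$. The tree $T$ consists of a path
$x,v_1,\dots,v_a$, with $\lfloor i\gamma\rfloor-\lfloor(i-1)\gamma\rfloor-1$
further leaves attached to $v_i$. These leaves are $u_1,\dots,u_{b-a}$, and $u_1$
is attached to $v_a$. So $T$ has $b$ edges. We call $x,\bar u$ the \emph{roots}.

Positions $\rho=(x,\bar u)$ and $\bar v$ in $[n]$, not necessarily distinct, give
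each edge $e$ of $T$ a length $|e|$. Put
$$\nu^L_n(\rho)=\sum_{\bar v\in[n]^a}\ \prod_{e\in T}p_{\max\{|e|,L\}}.$$
\end{definition}

For $U\subseteq\{v_1,\dots,v_a\}$, let $e(U)$ be the number of edges spanned by
$U$ and the roots. Then
\begin{equation}\label{bal}
e(U)<\gamma|U|\qquad\text{if }0<|U|<a.
\end{equation}
It suffices to check this for $U=\{v_i,\dots,v_j\}$. There $e(U)$ equals
$\lfloor j\gamma\rfloor$ if $i=1$, and
$\lfloor j\gamma\rfloor-\lfloor(i-1)\gamma\rfloor-1$ if $i>1$.

\begin{claim}\label{spread}
If $n=2b(a+1)m$ and the roots are at mutual distances at least $(a+1)m$, then
$\nu^L_n(\rho)\le\nu^0_n(\rho)=O(D_m^ap_m^{b-a})$.
\end{claim}

\begin{proof}
Edges shorter than $m$ cannot connect two roots. So after the roots are
identified they form a forest, which extends to a spanning tree with $a$ edges.
The other edges contribute at most $p_m^{b-a}$. Summing along the spanning tree
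gives at most $(1+2D_n)^a=O(D_m^a)$.
\end{proof}

\begin{lemma}\label{exponent}
If $\log(1/p_n)/\log n$ does not converge, some sentence oscillates.
\end{lemma}

\begin{proof}
Let $\alpha_-<\alpha_+\le\infty$ be the lower and upper limits. The assumption on
$D_n$ gives $\alpha_-<1$. Choose $a/b\in(\alpha_-,1)$ so close to $\alpha_-$ that
$a(1-\alpha_-)<(b-a)\alpha_+$. The sentence says that every tuple of distinct
roots extends to a copy of $T$, not necessarily induced.

Since $D_m\le m^{1-\alpha_-+o(1)}$, we have $\liminf D_m^ap_m^{b-a}=0$. By
\ref{spread}, the sentence fails a.s.\ along a subsequence. Along another
subsequence $\cM^0_n$ contains $G(n,p)$ with $p=n^{\delta-a/b}$, for some
$\delta>0$. By \eqref{bal}, $n^{|U|}p^{e(U)}\ge n^\delta$ for all nonempty $U$.
Fix the roots, and let the $v_i$ range over disjoint sets of linear size. Then
$\mu+\Delta=O(\mu^2n^{-\delta})$. By Janson's inequality and a union bound, the
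sentence holds a.s.\ along this subsequence.
\end{proof}

\begin{context}\label{const}
Until the end of \S5, $p_n=n^{-\alpha+o(1)}$ with $\alpha=a/b\in(0,1)$ reduced.
Delete any one edge of $T$ and identify the roots. By \eqref{bal}, every
$j+1\ge2$ vertices now span fewer than $\gamma j$ edges. Fix a rational
$\sigma\in(1,\gamma)$ such that they always span at most $\sigma j$. Fix
$\beta\in(\alpha,1/\sigma)$, and put
$$\tau=\frac1\sigma-\beta,\quad\theta=\frac1{10ab},\quad
\eta=\frac{\theta\tau}{2b},\quad\vep=\frac{\theta\tau}4,\quad
t^*=\lceil12/\vep\rceil .$$
Let $\hat p_n=\max_{1\le i\le n}p_i(i/n)^\beta$, which is $n^{-\alpha+o(1)}$. A
tuple $\rho$ is \emph{wide} if $|x-u_1|\ge n/(10b)$. A pair is now \emph{short}
if its length is at most $R=\lfloor n^\eta\rfloor$.
\end{context}

\begin{claim}\label{holder}
Let $1\le L\le n$.
\begin{enumerate}
\item For wide $\rho$, the terms of $\nu^0_n(\rho)$ having an edge shorter than
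$L$ sum to $O(n^a\hat p_n^{\,b}(L/n)^\tau)$. In particular
$\nu^0_n(\rho)=O(n^a\hat p_n^{\,b})$.
\item Moving a root by $1$, or replacing $n$ by $n+1$, changes $\nu^L_n(\rho)$ by
$O(n^{a-1}p_L^b)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) For $g\ge0$ let $\|g\|=(n^{-1}\sum_{|i|<n}g(|i|)^\sigma)^{1/\sigma}$. Write
$\sigma=s/t$ and fix an edge $e_0$. By \ref{tools}(4), $T-e_0$ with its roots
identified is covered by forests $F_1,\dots,F_s$, each edge lying in exactly $t$
of them. Let $\mathbb E$ be the average over $\bar v$. H\"older's inequality,
followed by averaging over one leaf of a forest at a time, gives
$$\mathbb E\prod_{e\ne e_0}g_e(|e|)\le
\prod_{j\le s}\Big(\mathbb E\prod_{e\in F_j}g_e(|e|)^\sigma\Big)^{1/s}
\le\prod_{e\ne e_0}\|g_e\|.$$
The norm of $p$ is $O(\hat p_n)$, and that of its restriction to $[0,L)$ is
$O(\hat p_n(L/n)^\tau)$. In each term, some edge $e_0$ between $x$ and $u_1$ has
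length at least $n'=n/(10b(a+1))$, and so contributes $O(\hat p_n)$. This gives
the bound $O(n^a\hat p_n^{\,b})$, which suffices if $L>n'$. If $L\le n'$, the
edge shorter than $L$ is not $e_0$, and we use the restricted norm for it.

(2) The function $i\mapsto p_{\max\{|i|,L\}}$ has total variation at most $2p_L$.
Replacing $n$ by $n+1$ adds $O(n^{a-1})$ terms.
\end{proof}

\begin{definition}
Let $h>2r$ be a large constant, and $h'=h+(a+1)(t^*)^2$.
\begin{enumerate}
\item For $0\le t<(t^*)^2$ and $0\le i\le a$, the \emph{class} $V^t_i$ consists
of the vertices whose largest clique has $h+(a+1)t+i$ elements. The classes with
a given $t$ form \emph{system} $t$.
\item A tuple of distinct roots outside $V^t_1\cup\dots\cup V^t_a$ is
\emph{$t$-linked} if it extends to a copy of $T$ with $v_i\in V^t_i$ for
$1\le i\le a$.
\item A \emph{site} is a clique with $h'$ vertices. Its \emph{field} is the graph
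induced on their common neighbours. A field meets no class.
\item $\pi_j$ is the probability that, in the random graph drawn on all of
$\bbz$, the largest clique through $0$ has $j$ elements. Put
$\pi^t=\prod_{i=1}^a\pi_{h+(a+1)t+i}$.
\end{enumerate}
We omit $t$ when $t=0$. The notions in (1)--(3) are first order. Since
$\sum\pi_j\le1$, we can make $\pi=\pi^0$ as small as we wish by increasing $h$.
\end{definition}

\begin{claim}\label{typical}
If $h$ is large, then $\pi_j>0$ for all $j\ge h$. A.s.\ the classes, sites and
fields of $\cM^0_n$ are those of its graph of short edges, and in that graph:
\begin{enumerate}
\item[(a)] there are at most $n^2$ sites, and each field has diameter at most $R$
and at most $\log n$ vertices;
\item[(b)] the class of clique size $j$ meets every interval $I$ in
$\pi_j|I|+O(n^{3/4})$ vertices;
\item[(c)] for each graph with at most $(\log n)^{1/3}$ vertices, every interval
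of length $\sqrt n$ contains at least $n^{1/4}$ disjoint fields isomorphic to it.
\end{enumerate}
\end{claim}

\begin{proof}
A $j$-clique has $\lfloor j/2\rfloor$ edge-disjoint spanning trees. As in
\ref{patterns}, for fixed $j\ge h$ the expected number of $j$-cliques through a
vertex is $O(1)$. For $h$-cliques of diameter more than $R/2$ it is
$O(\sum_{i\ge R/2h}p_i^{\lfloor h/2\rfloor})=O(n^{-2})$. So a.s.\ there are no
such cliques. This gives the agreement with the short graph, the number of sites
and the diameters.

The common neighbours of $h'$ given vertices occur independently, with bounded
expected number. So there are more than $\log n$ of them with probability
$n^{-\omega(1)}$. This completes (a).

To see that $\pi_j>0$, condition on a fixed $j$-clique through $0$. The
conditional probabilities of the $(j+1)$-cliques through $0$ are summable, and
each is at most $p_{r+1}$, because $j>2r$. Apply Harris's inequality.

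For (b), a vertex farther than $R$ from the ends is in the class with probability
$\pi_j+O(n^{-2})$. These events are independent within each residue class modulo
$2R+1$. Hoeffding's bound gives a total error $O(\sqrt{nR}\log n)$.

For (c), place a site and the given graph on a progression of difference $r+1$
with $m\le h'+(\log n)^{1/3}$ terms. The pairs inside it are right with
probability $e^{-O(m^2\log m)}=n^{-o(1)}$. With probability at least $c$, no
other vertex is joined to the whole site. An interval of length $\sqrt n$ allows
$c\sqrt n/R$ independent attempts. Use Chernoff's bound.
\end{proof}

From now on we condition on short edges satisfying (a)--(c), and compute classes,
sites and fields from them. The long pairs remain independent. The conditional
probability $q_{uv}$ of any pair is at most $n^\eta p_{|u-v|}$. Links of tuples
of field vertices in different systems use disjoint sets of pairs, so they are
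independent. We write $\nu_n=\nu^L_n$, where $L$ is any integer in
$[n^{1-\theta},3n^{1-\theta}]$.

\begin{mainlemma}\label{void}
Let $\cS$ consist of at most $\log^2n$ tuples of distinct roots outside
$V^t_1\cup\dots\cup V^t_a$, no two with the same range. Then
$$\Prob(\text{no tuple of $\cS$ is $t$-linked})\le
(1+n^{-\vep})\exp\Big(-\pi^t\sum_{\rho\in\cS}\nu_n(\rho)\Big).$$
If all the tuples are wide, the reverse inequality holds with $1-n^{-\vep}$.
\end{mainlemma}

\begin{proof}
Note that $n^ap_L^b\le n^{a\theta+o(1)}$. As a function of one $v_i$, the summand
of $\nu_n$ has supremum and total variation $O(p_L^b)$. Apply \ref{typical}(b)
and partial summation to each variable in turn. The part of $\nu_n(\rho)$ with
all $v_i\in V^t_i$ equals
$$\pi^t\nu_n(\rho)+O(n^{a-1/4}p_L^b)=\pi^t\nu_n(\rho)+O(n^{-1/6}).$$
Omitting the terms with a short pair changes it by only $O(Rn^{a-1}p_L^b)$.

For the upper bound, use only long edges, and thin them independently so that
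length $i$ has probability $p_{\max\{i,L\}}$. Two copies of $T$ which share an
edge agree on a nonempty set $U$ of the $v_i$. If $|U|<a$, they share at most
$e(U)$ edges, and \eqref{bal} gives
$n^{a-|U|}p_L^{b-e(U)}\le n^{a\theta-1/b+o(1)}$. If $|U|=a$, their root sets
differ, so the second copy has a new edge, of probability at most
$p_L\le n^{a\theta-1/b+o(1)}$. Hence
$\Delta\le n^{2a\theta-1/b+o(1)}=o(n^{-\vep})$, and Janson's inequality applies.

For the lower bound, by \ref{holder}(1) the copies with an edge shorter than $L$
have total probability at most $n^{b\eta-\theta\tau+o(1)}=n^{-2\vep+o(1)}$. Each
other copy has probability at most $p_L^b$, and their total is at most
$\pi^t\sum\nu_n(\rho)+o(n^{-\vep})$. Apply Harris's inequality.
\end{proof}

\begin{lemma}\label{mixed}
If $\liminf\Lambda_n/\log n<\infty=\limsup\Lambda_n/\log n$, some sentence
oscillates.
\end{lemma}

\begin{proof}
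The sentence says that every tuple of distinct roots outside
$V_1\cup\dots\cup V_a$ is linked. Summing along the path $x,v_1,\dots,v_a$ gives
$$\nu_n(\rho)\ge(D_{\lfloor n/2\rfloor}-D_L)^ap_n^{b-a}\ge c\Lambda_n .$$
By \ref{void}, the sentence holds a.s.\ along a subsequence.

Now let $m$ run through a sequence with $\Lambda_m=O(\log m)$, and let
$n=2b(a+1)m$. By \ref{typical}(b), $V_0$ contains $\lfloor\sqrt n\rfloor$
disjoint tuples as in \ref{spread}. They are wide. If $h$ is large,
$\pi\nu_n(\rho)\le\frac14\log n$ for each of them. By \ref{void} and Chebyshev's
inequality, a.s.\ one of them is not linked.
\end{proof}

\section{Failure of convergence}

\begin{context}
It remains to treat the case $\Lambda_n\le C_0\log n$ for all $n\ge2$. Call $N$ a
\emph{peak} if $i^\beta p_i\le N^\beta p_N$ for all $i\le N$; this is the device
of P\'olya peaks. As $i^\beta p_i\to\infty$, there are infinitely many peaks.
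Below $N$ is a large peak, $N/2\le n\le N$, $L=\lceil N^{1-\theta}\rceil$ and
$$\lambda=\lambda(N)=N^ap_N^b\le\Lambda_N\le C_0\log N.$$
We have $D_N=O(Np_N)$ and $\hat p_n\le2p_N$. So by \ref{holder}(1), with $C_1$
independent of $h$,
\begin{equation}\label{size}
\nu_n(\rho)\ge2^{-a}\lambda\ \text{ for all }\rho,\qquad
\nu_n(\rho)\le C_1\lambda\ \text{ for wide }\rho .
\end{equation}
Let $\ell=\ell(N)$ be the largest number in $(0,\log\log N]$ with
$\lambda\ge N^{-1/\ell}$, and let $k=\lfloor\sqrt\ell\rfloor$. Both tend to
infinity, since $\lambda=N^{o(1)}$.
\end{context}

Let $\log^*x$ be $0$ for $x<2$, and $1+\log^*(\log_2x)$ otherwise. We use the
usual first order coding of structures of a fixed finite relational vocabulary by
graphs (see \cite[\S5.5]{Ho}). The elements of the structure are among the
vertices of its code, and the code has polynomial size.

\begin{definition}
Fix a modulus $m$, to be chosen in \ref{osc}.
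\begin{enumerate}
\item A \emph{ruler} is a site whose field codes a copy of some $\{1,\dots,j\}$
with its order, the graphs of $i\mapsto2i$ and $i\mapsto2^i$, and the colouring
by $\log^*i$ modulo $m$. These obey first order recursions along the order, so
being a ruler is first order. A \emph{segment} is a nonempty initial segment of a
ruler.
\item A \emph{gauge} is a site whose field codes a set $\Gamma$ and, for
$g\in\Gamma$ and $i=1,2$, a set $Z_{g,i}$ of $(b-a)$-tuples.
\item For such a set $Z$, a vertex $x$ \emph{$t$-responds} to $Z$ if $(x,\bar u)$
is $t$-linked for some $\bar u\in Z$. It \emph{$*$-responds} to $Z$ if it has a
neighbour in
$$W(Z)=\{w\in V_0:\ (w,\bar u)\text{ is linked for no }\bar u\in Z\}.$$
\item A gauge \emph{$t$-pairs} the segments $X_1,X_2$ if, for $i=1,2$, the
relation ``$x$ $t$-responds to $Z_{g,i}$'' is a bijection between $X_i$ and
$\Gamma$. Similarly for $*$.
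\item Two segments are \emph{$1$-matched} if some gauge $t$-pairs them, in one of
the two orders, for at least $t^*$ systems $t$. They are \emph{$2$-matched} if
they are $1$-matched or some gauge $*$-pairs them in one of the two orders.
\item A segment $X$ is \emph{$i$-universal} if, for every segment $Y$, one of
$X,Y$ is $i$-matched with an initial segment of the other. Let $\kappa_i$ be the
largest size of an $i$-universal segment, if there is one.
\end{enumerate}
\end{definition}

Matched segments have equal sizes. So an $i$-universal segment has size
$\kappa_i$ exactly when it is $i$-matched with no proper initial segment of an
$i$-universal segment. Hence the value of $\log^*\kappa_i$ modulo $m$ is
expressible in first order logic. By \ref{typical}(a), $\kappa_i\le\log n$, and
there are at most $n^5$ pairs of segments. By \ref{typical}(c), $\kappa_i\ge k$
if any two segments of the same size $k'\le k$ are $i$-matched.

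\begin{lemma}\label{direct}
Let $n=N$.
\begin{enumerate}
\item If $\lambda\le k^{-3}\log N$, then a.s.\ $\kappa_1,\kappa_2\ge k$.
\item If $\ell<\log\log N$, then a.s.\ $k\le\kappa_1\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix segments $X_1,X_2$ of size $k'\le k$. At distance at least $n/10$ from
both, take $\lceil n^{1/4}\rceil$ disjoint gauges with $|\Gamma|=k'$. Let each
$Z_{g,i}$ be a single tuple, all entries of these tuples being distinct. For each
gauge fix bijections $X_i\to\Gamma$. Fix a group of $t^*$ systems, and let $E_j$
say that the $j$-th gauge yields its bijections in every system of the group.

In each system, $E_j$ requires $2k'$ wide tuples to be linked and at most $2k^2$
not to be. Let $P_j$ be the probability that $E_j$ would have if the tuples were
$t$-linked independently, with probabilities $1-e^{-\pi^t\nu_n(\rho)}$. By
\eqref{size},
$$P_j\ge(cN^{-1/\ell})^{2kt^*}e^{-2k^2t^*C_1\lambda}=n^{-o(1)}.$$
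Use \ref{void}, inclusion--exclusion over the tuples required to be linked, and
the independence of the systems. Up to errors
$O(16^kn^{-\vep})=n^{-\vep+o(1)}$, we get $\Prob(E_j)=P_j$, and
$\Prob(E_j\cap E_{j'})=P_jP_{j'}$ for $j\ne j'$. By Chebyshev's inequality, no
$E_j$ occurs with probability at most $n^{-\vep/2}$. There are $t^*$ disjoint
groups of systems, and all of them fail with probability at most $n^{-6}$. Sum
over the pairs of segments.

(2) Here $\lambda=N^{-1/\ell}$, so (1) applies. Let $j=\lceil\ell\rceil$. Fix a
system $t$ and two fields at distance at least $n/10$. Consider the event that
$j$ vertices of the first field are each $t$-linked with some tuple from the
second. By \ref{void} and inclusion--exclusion, its probability is at most
$$(\log n)^{bj}\big((C_1\lambda)^j+2^jn^{-\vep}\big)\le n^{-\vep/2}.$$
So a.s.\ there are no two such fields for which it occurs in $t^*$ systems.

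Suppose that a $1$-universal segment has size at least $j$. By \ref{typical}(c)
there is a segment of size $j$ at distance at least $n/3$ from it. So two
segments of size $j$ at this distance are $1$-matched. The field of the gauge is
at distance at least $n/10$ from the field of one of them, a contradiction.
\end{proof}

\begin{mainlemma}\label{indirect}
Let $h$ be large enough. For every peak with $\lambda>k^{-3}\log N$ we can choose
$n\in[N/2,N]$ so that a.s.\ $\kappa_2\ge k$ in $\cM^0_n$.
\end{mainlemma}

\begin{proof}
\emph{Stage A: the choice of $n$.} Let $z=\lceil2N/3\rceil$. For $z\le n\le N$
put $\nu_n(w)=\nu_n(w,z,\dots,z)$ and $\nu^*_n=\min_{w\in[n]}\nu_n(w)$.

The minimum is attained at some $w\le(n+1)/2$. To see this we use two-point
rearrangement. Write $w'=n+1-w$, and call $g\ge0$ \emph{right-heavy} if
$g(w)\ge g(w')$ whenever $w\ge w'$. Let $\phi(i)=p_{\max\{|i|,L\}}$. The function
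$\phi(\cdot-z)$ is right-heavy, and products preserve this property. So does the
passage from $g$ to $\tilde g(w)=\sum_{v\in[n]}\phi(w-v)g(v)$, because
$$\tilde g(w)-\tilde g(w')=
\sum_{v>v'}\big(\phi(w-v)-\phi(w-v')\big)\big(g(v)-g(v')\big).$$
The function $\nu_n$ is built by these operations, so it is right-heavy.

Thus all the minima are attained in $[z]$. By \ref{holder}(2),
$|\nu^*_{n+1}-\nu^*_n|\le N^{-9/10}$. The terms with all $v_i>z$, together with
\eqref{size}, give
$$\nu^*_N\ge\nu^*_z+4^{-a}\lambda\ge(1+c_0)\nu^*_z,\qquad c_0=4^{-a}/C_1 .$$
Put
$$\xi=e^{-\sqrt{\log N}},\qquad A=\log(D_N/\xi)\sim(1-\alpha)\log N,\qquad
s=\lfloor A/(\pi\nu^*_z)\rfloor .$$
Since $\nu^*_z\le C_0C_1\log N$, a large $h$ ensures $s\ge1/c_0$. Then
$s\pi\nu^*_z\le A\le s\pi\nu^*_N$. Also $s\pi\lambda=O(\log N)$, so $s=O(k^3)$.
We can therefore fix $n\in[z,N]$ with $|s\pi\nu^*_n-A|\le1$.

Let $f(w)=e^{-s\pi\nu_n(w)}$, and let $w_0\le(n+1)/2$ minimize $\nu_n$. Put
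$Q=(\log N)^{2/\tau}$, $L'=\lceil N/Q\rceil$ and $I=[w_0,w_0+N/Q^{b+1}]$. For
$w\in I$ we have $z-w\ge N/7$. As $p_{L'}\le Qp_N$, the two parts of \ref{holder}
give
$$\nu_n(w)\le\nu^{L'}_n(w)+O(\lambda Q^{-\tau})
\le\nu^{L'}_n(w_0)+O(\lambda Q^{-\tau})\le\nu^*_n+O(\lambda Q^{-\tau}).$$
Consequently
\begin{equation}\label{f}
f\le3\xi/D_N\ \text{ on }[n],\qquad f\ge\xi/(9D_N)\ \text{ on }I.
\end{equation}

\emph{Stage B: the sets $W(Z)$.} Fix $k'\le k$ and let
$J=\lceil\xi^{-5k}\rceil=n^{o(1)}$. In $[z-\sqrt n,z]$ take $J$ disjoint gauges
with $|\Gamma|=k'$. Let each $Z_{g,i}$ consist of $s$ tuples, all entries of
these tuples being distinct. Below, $Z$ ranges over these at most $2kJ$ sets. By
\ref{void} and \ref{holder}(2), for at most $\log n$ distinct pairs $(w_i,Z_i)$
with $w_i\in V_0$,
\begin{equation}\label{joint}
\Prob(w_i\in W(Z_i)\text{ for all }i)\le(1+2n^{-\vep})\prod_if(w_i).
\end{equation}
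If all $w_i\in I$, the reverse inequality holds with $1-2n^{-\vep}$. We show that
the following hold with probability $1-n^{-c}$.
\begin{enumerate}
\item[(i)] No vertex lies in more than $b$ of the sets $W(Z)$.
\item[(ii)] Each $W(Z)$ has at least $\xi^2/p_N$ \emph{private} elements, that
is, elements in no other $W(Z')$.
\item[(iii)] For each $x$, at most $J/(4k)$ sets $Z$ are \emph{heavy} for $x$,
meaning that $\sum_{w\in W(Z)}q_{xw}>1/(4k)$.
\end{enumerate}

By \eqref{f} and \eqref{joint}, (i) fails with probability at most
$n^{1-(b+1)(1-\alpha)+o(1)}$, and $1-\alpha\ge1/b$.

For (ii), let $\mu=\sum_{w\in I\cap V_0}f(w)$. By \eqref{f} and \ref{typical}(b),
$\mu\ge c\xi/(Q^{b+1}p_N)\ge4\xi^2/p_N=n^{\alpha-o(1)}$. By Chebyshev's
inequality, $|W(Z)\cap I|\ge\mu/2$ with probability $1-O(n^{-\vep})$. The
expected number of non-private elements of $W(Z)\cap I$ is at most
$\mu n^{\alpha-1+o(1)}$. Apply Markov's inequality and sum over $Z$.

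For (iii), $\sum_wq_{xw}\le2R+2D_N\le3D_N$, so $\sum_wq_{xw}f(w)\le9\xi$. Let
$j=\lfloor\log n\rfloor$. By \eqref{joint} and Markov's inequality, $j$ given
sets are all heavy for $x$ with probability at most $2(36k\xi)^j$. There are at
most $(2kJ)^j$ sequences of $j$ distinct sets. If (iii) fails at $x$, at least
$(J/8k)^j$ of them consist of heavy sets. This has probability at most
$2(576k^3\xi)^j=n^{-\omega(1)}$.

\emph{Stage C: pairing.} Expose all pairs meeting $V_1\cup\dots\cup V_a$. This
determines the sets $W(Z)$, and we assume (i)--(iii). The long pairs between the
fields and $V_0$ are still unexposed. Fix segments $X_1,X_2$ of size $k'$. By
(iii), at least $J/2$ gauges have no set which is heavy for a vertex of
$X_1\cup X_2$.

For such a gauge fix bijections $X_i\to\Gamma$. They assign one or two of its
sets $Z$ to each $x\in X_1\cup X_2$. Require $x$ to have a private neighbour in
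$W(Z)$ for each assigned $Z$, and no neighbour in $W(Z)$ for the other sets of
the gauge. By (ii), a requirement of the first kind involves at least
$\xi^2/(2p_N)$ long pairs, so its probability is at least $\xi^2/4$. The
requirement of the second kind has probability at least $1/2$. All these concern
disjoint sets of pairs. So they all hold with probability at least
$(\xi^2/8)^{2k}$, and then the gauge $*$-pairs $X_1,X_2$.

By (i), each pair affects the requirements of at most $b$ gauges. By Finner's
inequality, all the gauges fail with probability at most
$$\exp\big(-J(\xi^2/8)^{2k}/(2b)\big)=n^{-\omega(1)}.$$
Sum over $X_1,X_2$ and $k'$.
\end{proof}

\begin{conclusion}\label{osc}
If $\Lambda_n=O(\log n)$, some sentence oscillates.
\end{conclusion}

\begin{proof}
Let $N<N'$ be consecutive peaks. Then
$$(N')^\beta p_{N'}\le2(N'-1)^\beta p_{N'-1}\le2N^\beta p_N.$$
Hence $N'=N^{1+o(1)}$ and $\lambda(N')\le2^b\lambda(N)$, which gives
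$\ell(N')\le2\ell(N)$ for large $N$. So $j(N)=\log^*\ell(N)$ tends to infinity
along the peaks, and eventually rises by at most $1$ at each step.

\emph{Case 1: $\log^*N-j(N)\le d$ at all large peaks, for some integer $d\ge1$.}
By \ref{direct}(1) and \ref{indirect}, each peak has an $n\in[N/2,N]$ at which
a.s.\ $k\le\kappa_2\le\log n$. Then $|\log^*\kappa_2-j(N)|\le d$. Take $m=4d+2$
and the sentence ``$\log^*\kappa_2$ is within $d$ of a multiple of $m$''. It
holds a.s.\ along the peaks with $j(N)\equiv0$, and fails a.s.\ along those with
$j(N)\equiv2d+1\pmod m$. There are infinitely many of each kind.

\emph{Case 2: otherwise.} Start at any large peak with $\log^*N-j(N)\ge10$, and
follow the peaks until $j$ has first risen by $6$. All residues of $j$ modulo $6$
occur on the way. Throughout, $\log^*N-j(N)\ge4$, so $\ell<\log\log N$. By
\ref{direct}(2), a.s.\ $|\log^*\kappa_1-j(N)|\le1$ at these peaks. Use the
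sentence of Case 1 with $\kappa_1$ and $d=1$.
\end{proof}

\section{Sure edges and the successor}

\begin{claim}\label{sure}
If $(*)$ holds and $r\alpha>1$, then $\cM^0_n$ fails the 0--1 law.
\end{claim}

\begin{proof}
Take an interval of $k+1$ vertices, with the edges of length at most $r$. We
claim that, for large $k$, every partition into $t+1\ge2$ parts has more than
$\gamma t$ crossing edges. The edges going left from the least elements of the
parts give at least $rt-\binom r2$. As $r>\gamma$, this suffices for $t$ above a
constant. For smaller $t$, a counterexample has $r$ consecutive vertices in one
part. In each other part take a vertex nearest to this run. Its $r$ edges towards
the run are crossing, which gives $rt>\gamma t$ edges. This proves the claim. So
for such a $k>r$, $\cl^k(\{v\})$ contains all vertices within distance $k$ of
$v$.

Consider the sentence ``some $v$ has at most $r$ neighbours in $\cl^k(\{v\})$''.
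Only $1$ and $n$ can witness it. It fails if $\{1,r+2\}$ and $\{n-r-1,n\}$ are
edges, which has probability $p_{r+1}^2$. It holds if no pattern over $\{1\}$
with $p(E)<1$ is present. By \ref{patterns} and Harris's inequality, that has
probability at least $c$.
\end{proof}

\begin{lemma}\label{succ}
If $(*)$ holds, then $\cM^1_n$ satisfies the convergence law.
\end{lemma}

\begin{proof}
Lowering $p_1,\dots,p_r$ to $p_{r+1}$ preserves $(*)$, and the old model is
definable in the new one. So assume $r=0$.

If $\alpha=0$, we argue as Lynch \cite{Ly} does for constant probabilities.
A.s., over every set of bounded size, every graph on an interval of bounded
length occurs far from the set with any prescribed edges to it. Indeed, there are
$cn$ independent attempts, each of probability $n^{-o(1)}$. In the Ehrenfeucht
game with $j$ rounds left, the second player can therefore maintain an
isomorphism on the vertices within distance $4^j$ of the ends and the chosen
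vertices. So the theory up to depth $q$ is a.s.\ determined by the vertices
within distance $4^q$ of the ends. The structure on them has a limit
distribution, since $p_n$ converges.

Let $\alpha>0$. In \S2 and \S3 count an $S$-pair as infinitely many edges, and
let neighbours, components and free amalgams refer to both relations. Then
\ref{basic}(1)--(4), the first assertion of \ref{basic}(5), and \ref{finite} keep
their proofs. No $S$-pair leaves a class of a safe partition. Replace the theory
of finite graphs by that of all graphs on the sets $[n]$ with successor, and take
extension axioms only for substructures $B\cup X$ of these. Call an $S$-path a
\emph{tail} if it contains no graph edge and its only connection with $B\cup X$
is one $S$-pair. Weaken $k$-genericity to: every connected rigid set over
$B\cup X$, of size at most $k$ and with a neighbour in $X$, is a tail.

\emph{The new axioms hold a.s.} In \ref{patterns} a spanning tree may use
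$S$-pairs, each contributing a factor at most $2$ to the sum. A block now
consists of the $S$-paths of its class, laid out as intervals with constant gaps
larger than $k+1$. Goodness forbids only the short patterns which contain a graph
edge, and these have probability at most $p_1<1$. A connected pattern over a
block without graph edges is a tail. In Stage D of \ref{ext}, choose $C_j$ which
is not a tail. The rest of that proof is unchanged.

\emph{Lemma \ref{qe} holds for tuples which include the first and last elements.}
In Case 2, use level $k+1$ both in \ref{finite} and in the extension axiom. The
structure $B\cup X$ satisfies: every vertex of $X\cap\cl^k(B\cup\{y\})$ has both
its $S$-neighbours in $X$. Take $q$ so large that $B'\cup X'$ satisfies this too.

Let $C$ be rigid over $A'$, where either $A'=B'$ and $|C|\le k+1$, or
$A'=B'\cup\{y'\}$ and $|C|\le k$. Each component of $C\setminus X'$ either has no
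neighbour in $X'$, and is then rigid over $B'$, or is a tail attached to a vertex
of $X'\cap(A'\cup C)$. Deleting a tail preserves rigidity: given a family, add
the tail to the member containing its point of attachment, if there is one. Hence
$C\cap X'$ is rigid over $A'$. If $A'=B'$, then $C\cap X'$ is empty by safety, so
there are no tails. If $A'=B'\cup\{y'\}$, there are no tails either, since a
point of attachment would have both its $S$-neighbours in $X'$. So
$\cl^{k+1}(B')\cup X'$ is a free amalgam containing $\cl^k(B'\cup\{y'\})$, which
is what the proof needs.

By compactness, each sentence is a.s.\ equivalent to a local formula about
$(1,n)$, of some level $k$. For fixed $R$, by \ref{patterns}, $\cl^k(\{1,n\})$
lies within distance $kR$ of the ends with probability $1-O(p_R^\delta)$. The
structure on these two end intervals has a limit distribution. So the upper and
lower limits of the probability of the sentence differ by $O(p_R^\delta)$. Let
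$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) follows from \ref{exponent}, \ref{mixed} and \ref{osc}. Part (2) is
\ref{succ}. Part (1) follows from \ref{law}, \ref{sure} and part (3).
\end{proof}

\begin{thebibliography}{LuSh 435}

\bibitem[BuCo]{BuCo} Boris Bukh and David Conlon.
Rational exponents in extremal graph theory.
\emph{Journal of the European Mathematical Society}, 20:1747--1757, 2018.

\bibitem[Di]{Di} Reinhard Diestel.
\emph{Graph Theory}. Fifth edition, Springer, 2017.

\bibitem[Fa]{Fa} Ronald Fagin.
Probabilities on finite models.
\emph{Journal of Symbolic Logic}, 41:50--58, 1976.

\bibitem[Fi]{Fi} Helmut Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Annals of Probability}, 20:1893--1901, 1992.

\bibitem[Ho]{Ho} Wilfrid Hodges.
\emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[JLR]{JLR} Svante Janson, Tomasz {\L}uczak and Andrzej Ruci\'nski.
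\emph{Random Graphs}. Wiley, 2000.

\bibitem[LuSh 435]{LuSh} Tomasz {\L}uczak and Saharon Shelah.
Convergence in homogeneous random graphs.
\emph{Random Structures \& Algorithms}, 6:371--391, 1995.

\bibitem[LuSp]{LuSp} Tomasz {\L}uczak and Joel Spencer.
When does the zero-one law hold?
\emph{Journal of the American Mathematical Society}, 4:451--468, 1991.

\bibitem[Ly]{Ly} James F. Lynch.
Almost sure theories.
\emph{Annals of Mathematical Logic}, 18:91--135, 1980.

\bibitem[Sh 467]{Sh467} Saharon Shelah.
Zero-one laws for graphs with edge probabilities decaying with distance. Part I.
\emph{Fundamenta Mathematicae}, 175:195--239, 2002. arXiv:math/9606226.

\bibitem[Sh 517]{Sh517} Saharon Shelah.
Zero-one laws for graphs with edge probabilities decaying with distance. Part II.
\emph{Fundamenta Mathematicae}, 185:211--245, 2005. arXiv:math/0404239.

\bibitem[ShSp 304]{ShSp} Saharon Shelah and Joel Spencer.
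Zero-one laws for sparse random graphs.
\emph{Journal of the American Mathematical Society}, 1:97--115, 1988.

\end{thebibliography}

\end{document}
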